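\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\trid}{\triangleright}
\newcommand{\toba}{\mathfrak{B}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Roots and twisting]{A short proof of twist equivalence for the Nichols algebras of transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplying roots in a Clifford algebra, we obtain a short and self-contained
proof of Vendramin's theorem: the cocycles $\chi$ and $-1$ on the
transpositions of $\Sym_n$ differ by a twist, and their Nichols algebras have
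equal Hilbert series. The method also applies to the reflections of any
finitely generated Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

To classify the finite-dimensional pointed Hopf algebras over a given group,
one first has to understand the Nichols algebras over that group. For $\Sym_n$
the central examples are built from the set $X_n$ of transpositions and one of
two rack $2$-cocycles. The first is the constant $-1$. The second is defined,
for $x\in X_n$ and $y=(i\;j)$ with $i<j$, by
\begin{equation}
\label{eq:chi}
\chi(x,y)=\begin{cases}
1&\text{if }x(i)<x(j),\\
-1&\text{if }x(i)>x(j).
\end{cases}
\end{equation}
The algebra $\toba(X_n,\chi)$ is a quotient of the algebra that Fomin and
Kirillov introduced for Schubert calculus \cite{FK,MS}. Both Nichols algebras
have finite dimension for $n\leq5$, and they were recently shown to have
infinite dimension for $n\geq6$ \cite{AAHLRV}.

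Vendramin \cite[Theorem 3.8]{V} proved that for $n\geq4$ the two cocycles are
twist equivalent, so that the two algebras have equal Hilbert series. This
settled \cite[Question 7]{AFGV}. His proof starts from Schur's theorem
presenting a double cover of $\Sym_n$ by generators and relations. It defines
lifts of the transpositions recursively, and finds their conjugates by a case
analysis and an induction. Carnovale and Maret \cite{CM} extended this strategy
to finitely generated Coxeter groups whose Coxeter matrix has finite entries,
using palindromic reduced expressions and Chebyshev polynomials.

The point of this note is that the positive roots are already the required
lifts. For $x=(i\;j)$ with $i<j$, regard $u_x=(e_i-e_j)/\sqrt2$ as an element
of the Clifford algebra of $\R^n$. The formula for a reflection then reads
\[
u_xu_y=-\chi(x,y)\,u_{xyx^{-1}}\,u_x,
\]
and the sign here is the quotient of the two cocycles. The theorem follows from
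this identity and a short check that certain products of roots are scalars. The
proof uses no presentation of $\Sym_n$ or of a cover, no recursive definition
of lifts and no analysis of cases. It quotes neither Schur's theorem nor the
general theory of twisting. In the last subsection, which the main proof does
not need, we recover the theorem of Carnovale and Maret and remove their
restriction on the Coxeter matrix.

The tools are classical. Lemmas \ref{lem:reflection} and \ref{lem:scalar} are
special cases of the facts on which the Pin group is built \cite{ABS}. Schur
constructed projective representations of $\Sym_n$ from anticommuting matrices
\cite{Sch}, and Morris used Clifford algebras to do so for reflection groups
\cite{Mo}; see also \cite{Se}. Quandles attached to roots in Pin groups are
studied in \cite{K}. The idea of reading off the twist from lifts of the
transpositions is Vendramin's, and our comparison of Hilbert series is the
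argument of \cite[Section 3.4]{AFGV} written out in this case. Our contribution
is to observe that, with roots as lifts, the sign computations of \cite{V,CM}
become unnecessary.

\section{Preliminaries}

This section contains only definitions.

\subsection{Racks and cocycles}

Let $X$ be a subset of a group $G$ that is closed under conjugation. It is a
rack with $x\trid y=xyx^{-1}$, and $xy=(x\trid y)x$ in $G$. A \emph{rack
$2$-cocycle} is a map $q:X\times X\to\C^\times$ satisfying
\[
q(x,y\trid z)\,q(y,z)=q(x\trid y,x\trid z)\,q(x,z)\qquad(x,y,z\in X).
\]
Our examples are $-1$ and $\chi$ on $X_n\subseteq\Sym_n$.

\subsection{Nichols algebras}

Let $V$ be the complex vector space with basis $X$. We identify a tuple
$\bx=(x_1,\dots,x_d)\in X^d$ with the basis vector $x_1\otimes\cdots\otimes
x_d$ of $V^{\otimes d}$. For $1\leq k<d$, the braiding defined by $q$ acts in
positions $k$ and $k+1$ by
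\begin{equation}
\label{eq:braiding}
c_k(q)\,\bx=q(x_k,x_{k+1})\,\bx',\qquad
\bx'=(x_1,\dots,x_k\trid x_{k+1},x_k,\dots,x_d).
\end{equation}
For each $w\in\Sym_d$ take a reduced expression $w=s_{k_1}\cdots s_{k_l}$,
where $s_k=(k\;\,k+1)$, and put
\[
Q_d(q)=\sum_{w\in\Sym_d}c_{k_1}(q)\cdots c_{k_l}(q).
\]
By the braid relations the choice of expressions is immaterial. The
\emph{Nichols algebra} of $(X,q)$ is
\[
\toba(X,q)=\C\oplus V\oplus\bigoplus_{d\geq2}V^{\otimes d}/\ker Q_d(q).
\]
For finite $X$, its Hilbert series is thus
$1+|X|\,t+\sum_{d\geq2}\operatorname{rank}Q_d(q)\,t^d$.

\subsection{Twisting}

A \emph{group $2$-cocycle} is a map $\phi:G\times G\to\C^\times$ with
$\phi(g,h)\phi(gh,k)=\phi(g,hk)\phi(h,k)$ for all $g,h,k\in G$.

\begin{defn}[{\cite[Section 3.4]{AFGV}}]
Two rack $2$-cocycles $q$ and $q'$ on $X$ are \emph{twist equivalent} if, for
some group $2$-cocycle $\phi$ on $G$,
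\[
q'(x,y)=\phi(x,y)\,\phi(x\trid y,x)^{-1}\,q(x,y)\qquad(x,y\in X).
\]
\end{defn}

\section{The Clifford algebra}

\subsection{Construction}

Let $\Cl_n$ be the real vector space with basis $e_I$,
$I\subseteq\{1,\dots,n\}$, and with the product
\[
e_Ie_J=(-1)^{|\{(i,j)\in I\times J\,:\,i>j\}|}\,e_{I\triangle J},
\]
where $\triangle$ is the symmetric difference. The product is associative
because, modulo $2$, the exponent is additive in each of $I$ and $J$ with
respect to $\triangle$. This is the usual Clifford algebra. Its unit is
$e_\emptyset$, the elements $e_i=e_{\{i\}}$ satisfy $e_i^2=1$ and
$e_ie_j=-e_je_i$ for $i\ne j$, and $e_I$ is the product of the $e_i$, $i\in I$,
in increasing order. Identify the span of $e_1,\dots,e_n$ with the Euclidean
space $\R^n$. Then
\begin{equation}
\label{eq:clifford}
uv+vu=2\langle u,v\rangle\qquad(u,v\in\R^n).
\end{equation}

\subsection{Transpositions in $\Cl_n$}

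Let $\Sym_n$ act on $\R^n$ by $g(e_i)=e_{g(i)}$. For $x=(i\;j)$ with $i<j$, put
\[
u_x=(e_i-e_j)/\sqrt2.
\]
Then $u_x^2=1$, and $x$ acts as the reflection $x(v)=v-2\langle u_x,v\rangle
u_x$. The definition \eqref{eq:chi} of $\chi$ says exactly that
\begin{equation}
\label{eq:roots}
x(u_y)=\chi(x,y)\,u_{x\trid y}\qquad(x,y\in X_n).
\end{equation}

\begin{lem}
\label{lem:reflection}
For $x\in X_n$ and $v\in\R^n$ we have $u_xvu_x^{-1}=-x(v)$. In particular,
\begin{equation}
\label{eq:key}
u_xu_y=-\chi(x,y)\,u_{x\trid y}\,u_x\qquad(x,y\in X_n).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:clifford}, $u_xvu_x=(2\langle u_x,v\rangle-vu_x)u_x=2\langle
u_x,v\rangle u_x-v=-x(v)$. Now take $v=u_y$ and use \eqref{eq:roots}.
\end{proof}

\begin{lem}
\label{lem:scalar}
If $x_1,\dots,x_d\in X_n$ and $x_1\cdots x_d=\id$, then
$u_{x_1}\cdots u_{x_d}=\pm1$.
\end{lem}

\begin{proof}
Let $a=u_{x_1}\cdots u_{x_d}$. Since $d$ is even, $a$ is a linear combination
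of the $e_I$ with $|I|$ even, and by Lemma \ref{lem:reflection} it commutes
with every $e_i$. For $|I|$ even, conjugation by $e_i$ negates $e_I$ if $i\in
I$ and fixes it otherwise. So only $e_\emptyset$ occurs in $a$, that is,
$a\in\R$. Left multiplication by $a$ on $\Cl_n$ is a product of involutions, so
its determinant $a^{2^n}$ is $\pm1$. Hence $a=\pm1$.
\end{proof}

\subsection{Nichols algebras over symmetric groups}

\begin{thm}[Vendramin]
\label{thm:main}
For every $n\geq2$, the cocycles $\chi$ and $-1$ on $X_n$ are twist equivalent,
by means of a group $2$-cocycle on $\Sym_n$ with values $\pm1$. The algebras
$\toba(X_n,\chi)$ and $\toba(X_n,-1)$ have equal Hilbert series.
\end{thm}

\begin{proof}
For each $g\in\Sym_n\setminus X_n$ choose a factorization $g=x_1\cdots x_d$
into transpositions and put $u_g=u_{x_1}\cdots u_{x_d}$. Now $u_g$ is defined
for all $g\in\Sym_n$. Since $u_x^{-1}=u_x$ for $x\in X_n$, Lemma
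\ref{lem:scalar} applies to $u_gu_hu_{gh}^{-1}$ and gives
\[
u_gu_h=\phi(g,h)\,u_{gh}\qquad\text{with }\phi(g,h)=\pm1.
\]
The equality $(u_gu_h)u_k=u_g(u_hu_k)$ says that $\phi$ is a group $2$-cocycle.
Both sides of \eqref{eq:key} are multiples of $u_{xy}$, and comparing the
coefficients we get
\[
\phi(x,y)=-\chi(x,y)\,\phi(x\trid y,x).
\]
Thus $\phi(x,y)\phi(x\trid y,x)^{-1}\chi(x,y)=-1$, which is the first
assertion.

For the second, let $d\geq2$. For $\bx=(x_1,\dots,x_d)\in X_n^d$, Lemma
\ref{lem:scalar} gives
\[
u_{x_1}\cdots u_{x_d}=\varepsilon(\bx)\,u_{x_1\cdots x_d}
\qquad\text{with }\varepsilon(\bx)=\pm1.
\]
Define an invertible operator $D$ on $V^{\otimes d}$ by
$D\bx=\varepsilon(\bx)\bx$. The tuples $\bx$ and $\bx'$ in \eqref{eq:braiding}
have the same product in $\Sym_n$, so \eqref{eq:key} gives
$\varepsilon(\bx)=-\chi(x_k,x_{k+1})\varepsilon(\bx')$. Therefore
\[
D\,c_k(\chi)\,\bx=\chi(x_k,x_{k+1})\,\varepsilon(\bx')\,\bx'
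=-\varepsilon(\bx)\,\bx'=c_k(-1)\,D\,\bx
\]
for all $k$ and $\bx$. It follows that $D\,Q_d(\chi)=Q_d(-1)\,D$, so
$Q_d(\chi)$ and $Q_d(-1)$ have the same rank.
\end{proof}

\begin{rem}
In the notation of \cite{V}, the assignment $t_i\mapsto u_{(i\;i+1)}$,
$z\mapsto-1$ defines a homomorphism $T_n\to\Cl_n^\times$. By Lemma
\ref{lem:reflection} it sends the recursively defined element $[i\;j]$ to
$(e_i-e_j)/\sqrt2$. So, for matching choices of the $u_g$, the cocycle $\phi$
is the one found by Vendramin.
\end{rem}

\subsection{Other Coxeter groups}

Let $(W,S)$ be a Coxeter system with $S$ finite. The Coxeter matrix may have
infinite entries. Let $X$ be the set of reflections, that is, of conjugates of
elements of $S$. We use the following standard facts
\cite[Sections 5.3, 5.4 and 5.7]{H}. The geometric representation $E$ of $W$
carries an invariant symmetric bilinear form $\langle\,,\rangle$. Each $x\in X$
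has a positive root $u_x\in E$, with $\langle u_x,u_x\rangle=1$ and
$x(v)=v-2\langle u_x,v\rangle u_x$. Moreover, $x(u_y)=\pm u_{x\trid y}$ for
$x,y\in X$. Hence \eqref{eq:roots} defines signs $\chi(x,y)$; this is the
cocycle called $q^+$ in \cite{CM}.

\begin{pro}
The cocycles $\chi$ and $-1$ on the reflections of $W$ are twist equivalent.
\end{pro}

\begin{proof}
Let $\Cl$ be the Clifford algebra of $E$, that is, the tensor algebra modulo
the relations \eqref{eq:clifford} for $u,v\in E$. It has dimension $2^{|S|}$
whether or not the form is degenerate, so $1\ne-1$ in $\Cl$. The proof of
\eqref{eq:key} is unchanged, and we only need a substitute for Lemma
\ref{lem:scalar}.

Let $\bar u_x$ be the class of $u_x$ in $\Cl^\times/\{\pm1\}$. Then $\bar
u_x^2=1$, and $\bar u_x\bar u_y\bar u_x=\bar u_{xyx}$ by \eqref{eq:key}.
Applying this from the middle outwards, we see that if $x=s_1\cdots s_r\cdots
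s_1$ is a palindrome of odd length in letters from $S$, then
\[
\bar u_x=\bar u_{s_1}\cdots\bar u_{s_r}\cdots\bar u_{s_1}.
\]
A defining relation $(st)^m=1$ of $W$ says that $t$ equals the palindrome
$st\cdots s$ of length $2m-1$. Hence $(\bar u_s\bar u_t)^m=1$, and
$s\mapsto\bar u_s$ extends to a homomorphism $f:W\to\Cl^\times/\{\pm1\}$. Every
reflection $x$ is a palindrome of odd length, so $f(x)=\bar u_x$.

For $g\in W\setminus X$ choose a representative $u_g$ of $f(g)$. Then
$u_gu_h=\phi(g,h)u_{gh}$ for all $g,h\in W$, with $\phi(g,h)=\pm1$. As in the
proof of Theorem \ref{thm:main}, $\phi$ is a group $2$-cocycle, and by
\eqref{eq:key} it twists $\chi$ into $-1$.
\end{proof}

\end{document}
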